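\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\relent}[3]{S_{#3}(#1\,\|\,#2)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcoth}{arcoth}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{Relative entropy of coherent states from finitely many modes}
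\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostelmann, Cadamuro and Del Vecchio expressed the relative entropy between coherent excitations of a quasifree state, on the CCR algebra of any closed subspace, through the modular data of that subspace. We give a short proof of their formula, including the cases of infinite entropy. The modular expression is expanded into a series that involves only the real-orthogonal projector onto the subspace. Both this series and the relative entropy are suprema over finite-dimensional subspaces, where they agree by a computation for a single mode. The argument needs no relative modular operators, no second quantization of the modular group and no cutting projection. It also applies to nonseparable spaces.
\end{abstract}

\section{Introduction}

Relative entropy is one of the few notions of information theory that remain meaningful for the local algebras of a quantum field theory. Araki's definition \cite{Ara} covers all normal states on a von Neumann algebra, but it rests on a relative modular operator, which is seldom known.

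For coherent states of linear Bose fields, the problem reduces to the single-particle level. After computations for wedge regions \cite{Lon19,CGP}, Ciolli, Longo and Ruzzi \cite{CLR} showed this for all factorial standard subspaces. Bostelmann, Cadamuro and Del Vecchio then treated an arbitrary quasifree state $\omega$ and an arbitrary closed subspace $\lcal$. Their formula \cite[Theorem~2.13]{BCD} for two coherent excitations $\omega_f,\omega_g$ reads
\begin{equation}\label{eq:intro}
  \relent{\omega_g}{\omega_f}{\A_\lcal}=S_\lcal(g-f),
\end{equation}
where $\A_\lcal$ is the CCR algebra of $\lcal$, and $S_\lcal$ is a quadratic form with values in $[0,\infty]$, built from the modular operator and conjugation of $\lcal$. Our purpose is to give a simpler proof of \eqref{eq:intro} in its full generality.

The proof in \cite{BCD} splits $\A_\lcal$ into abelian, factorial and nonseparating parts. Most of the work lies in the factorial part and is taken from \cite{CLR}. There one identifies the modular group on Fock space as a second quantization, and computes the relative modular group for $g\in\lcal+\lcal'$, with $\lcal'$ the symplectic complement. One then expresses the unbounded cutting projection of $\lcal+\lcal'$ onto $\lcal$ by modular data, and reaches general $g$ by an approximation that uses lower semicontinuity of the entropy. To our knowledge, this is still the only route to the general statement. The recent monograph \cite{CLL} develops the form $S_\lcal$ and refers to \cite{BCD} for \eqref{eq:intro}. The alternative proof in \cite{CMS}, by bounds on relative modular Hamiltonians, concerns free fields on wedges and double cones.

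A single harmonic oscillator suggests a more direct way. If a thermal state with covariance $1/d$, $0<d<1$, is displaced by $\alpha\in\cbb$, the relative entropy to the original state is
\begin{equation}
  |\alpha|^2\log\frac{1+d}{1-d}=\sum_{n=0}^\infty\frac{2}{2n+1}\,d^{2n+1}|\alpha|^2 .
\end{equation}
Each term on the right has a counterpart for any closed real subspace $\lcal$ of a complex Hilbert space. With $E$ the real-orthogonal projector onto $\lcal$, we will show that
\begin{equation}\label{eq:introseries}
  \relent{\omega_g}{\omega}{\A_\lcal}
  =\sum_{n=0}^\infty\frac{2}{2n+1}\,\big\|(Ei)^{n+1}g\big\|^2
  =S_\lcal(g).
\end{equation}
The second equality is spectral calculus. For the first, we keep $g$ fixed and approximate the \emph{subspace}: both sides are suprema over the finite-dimensional subspaces of $\lcal$, and these split into single modes. The only nonelementary input on relative entropy consists of its general properties, chiefly additivity and martingale convergence, which are used in \cite{BCD} as well. None of the steps just listed for the factorial part is needed.

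Several ingredients have precedents. Finite-dimensional exhaustion is the method used for the abelian part in \cite[Proposition~2.9]{BCD}, and Yamagami \cite{Yam} used it for transition amplitudes between coherent states. The relative entropy of finitely many displaced oscillators is well known \cite{Koe,Par}. So are the relations between $E$ and the modular data \cite{RvD,Lon21}; we rederive what we use. Continuity of $S_\lcal$ along increasing subspaces is recorded in \cite{CLRR}, but we need a proof that is independent of \eqref{eq:intro}. We obtain it from a single-particle analogue of Kosaki's variational formula \cite{Kos}; related resolvent integrals for finitely many modes appear in \cite{MW}. What we add is the series \eqref{eq:introseries}, its variational form \eqref{eq:variational}, and the resulting proof.

Sec.~\ref{sec:main} contains the setting and the complete argument. Sec.~\ref{sec:examples} evaluates the series in two examples, and Sec.~\ref{sec:conclusions} concludes. The general facts on relative entropy that we quote are stated in the appendix.

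\section{Entropies for closed subspaces}\label{sec:main}

We define the entropy form and expand it into a series in Sec.~\ref{sec:single}, and reduce the series to finite dimensions in Sec.~\ref{sec:approx}. The CCR algebras enter in Sec.~\ref{sec:ccr}.

\subsection{Single-particle structure}\label{sec:single}

Let $\hcal$ be a complex Hilbert space, not necessarily separable, with scalar product linear in the second argument. We write $\tau=\re\langle\cdot,\cdot\rangle$ and $\sigma=\im\langle\cdot,\cdot\rangle$, so that $\sigma(g,h)=\tau(ig,h)$. Let $\lcal\subset\hcal$ be any closed real subspace.

This includes the setting of \cite{BCD}, and with it nonpure states and degenerate symplectic forms. There one starts from a real Hilbert space $(\kcal,\tau)$ with a presymplectic form $\sigma$ dominated by $\tau$, and embeds it into its purification $\kcal^\oplus$, a complex Hilbert space whose scalar product extends $\tau+i\sigma$. The formula \eqref{eq:intro} is stated for closed $\lcal\subset\kcal$ and $f,g\in\kcal^\oplus$. Thus it is the case $\hcal=\kcal^\oplus$ of what follows.

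To define $S_\lcal$, put $\hcal_0=(\lcal+i\lcal)^\perp$ and $\hcal_\infty=\lcal\cap i\lcal$, and let $\hcal_{\mathrm s}$ be the orthogonal complement of these two complex subspaces. Then
\begin{equation}\label{eq:decomp}
  \hcal=\hcal_0\oplus\hcal_{\mathrm s}\oplus\hcal_\infty,\qquad
  \lcal=0\oplus\lcal_{\mathrm s}\oplus\hcal_\infty ,
\end{equation}
and we write $g=g_0+g_{\mathrm s}+g_\infty$ accordingly. The subspace $\lcal_{\mathrm s}$ is standard in $\hcal_{\mathrm s}$. That is, $T(h+ik)=h-ik$, for $h,k\in\lcal_{\mathrm s}$, is a well-defined, closed and densely defined antilinear involution. In its polar decomposition $T=J\Delta^{1/2}$, the operator $J$ is an antiunitary involution, and $K=-\log\Delta$ satisfies $JKJ=-K$ \cite{RvD}. We use the continuous functions
\begin{equation}
  c(\lambda)=\sqrt{\frac{\lambda}{1-e^{-\lambda}}},\qquad
  b(\lambda)=c(\lambda)c(-\lambda)=\frac{\lambda/2}{\sinh(\lambda/2)}\le 1 .
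\end{equation}

\begin{definition}\label{def:form}
The \emph{entropy form} of $\lcal$ is
\begin{equation}\label{eq:form}
  S_\lcal(g)=\|c(K)g_{\mathrm s}\|^2-\tau\big(g_{\mathrm s},b(K)Jg_{\mathrm s}\big)
\end{equation}
on $\dom S_\lcal=\hcal_0\oplus\dom c(K)\oplus 0$. We set $S_\lcal(g)=\infty$ for all other $g\in\hcal$.
\end{definition}

This is the form of \cite[Lemma~2.12]{BCD}. It is introduced there as the closed form of $c(K)(1-J)c(K)$, given on a spectral core for $c(K)$, extended by zero to $\hcal_0$ and left undefined on $\hcal_\infty\setminus\{0\}$. On that core the operator equals $c(K)^2-b(K)J$. Since $b$ is bounded, the closure of its form is \eqref{eq:form}.

Now let $E$ be the $\tau$-orthogonal projector onto $\lcal$, and consider the real-linear contraction $A=A_\lcal:=Ei$. It maps $\hcal$ into $\lcal$ and satisfies
\begin{equation}\label{eq:A}
  \sigma(g,h)=\tau(Ag,h)\qquad(g\in\hcal,\ h\in\lcal).
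\end{equation}
In particular, $A$ is skew-symmetric on $\lcal$. Define
\begin{equation}\label{eq:series}
  \Sigma_\lcal(g):=\sum_{n=0}^\infty\frac{2}{2n+1}\,\|A^{n+1}g\|^2\in[0,\infty].
\end{equation}
The corresponding scalar series is
\begin{equation}
  \phi(x):=\sum_{n=0}^\infty\frac{2x^{2n}}{2n+1}=\frac1x\log\frac{1+x}{1-x}\quad(|x|<1),
  \qquad \phi(0)=2,\quad \phi(1)=\infty .
\end{equation}

\begin{lemma}\label{lem:series}
$\Sigma_\lcal(g)=S_\lcal(g)$ for every $g\in\hcal$.
\end{lemma}

\begin{proof}
The three summands of $\hcal$ in \eqref{eq:decomp} are invariant under $A$, so their contributions to \eqref{eq:series} add. On $\hcal_0$ we have $A=0$. On $\hcal_\infty$ we have $A=i$, and the series diverges unless $g_\infty=0$. Both agree with Definition~\ref{def:form}, so we may assume $\hcal=\hcal_{\mathrm s}$.

With $x=(1+\Delta)^{-1}g$, write $g=(x+Tx)+(\Delta x-Tx)$. The first term lies in $\lcal$. The second is $\tau$-orthogonal to $\lcal$, because $\langle h,\Delta x\rangle=\langle Tx,Th\rangle=\langle Tx,h\rangle$ for $h\in\lcal$. Hence $E=(1+T)(1+\Delta)^{-1}$, and the projector $F=-iEi$ onto $i\lcal$ is
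\begin{equation}\label{eq:F}
  F=(1-T)(1+\Delta)^{-1}=\frac{1}{1+e^{-K}}-\frac{1}{2\cosh(K/2)}\,J .
\end{equation}
It follows that $\Theta:=E+F-1=\tanh(K/2)$. For $h\in\lcal$ we have $\Theta ih=Eih$, so $A=i\Theta$ on $\lcal$. Therefore $\Theta^{2n}Ag=(-A^2)^nAg\in\lcal$, and skew-symmetry gives
\begin{equation}
  \|A^{n+1}g\|^2=\tau(Ag,\Theta^{2n}Ag)=\tau(ig,\Theta^{2n}Eig)=\tau(g,\Theta^{2n}Fg).
\end{equation}
Insert \eqref{eq:F}, multiply by $2/(2n+1)$ and sum over $n$. Since $\phi(\tanh(\lambda/2))=\lambda\coth(\lambda/2)$, the two terms of \eqref{eq:F} produce the functions
\begin{equation}
  \frac{\lambda\coth(\lambda/2)}{1+e^{-\lambda}}=c(\lambda)^2,\qquad
  \frac{\lambda\coth(\lambda/2)}{2\cosh(\lambda/2)}=b(\lambda).
\end{equation}
By monotone convergence, the first sum equals $\|c(K)g\|^2$ if $g\in\dom c(K)$, and $\infty$ otherwise. By dominated convergence, the second equals the finite number $\tau(g,b(K)Jg)$.
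\end{proof}

\subsection{Finite-dimensional approximation}\label{sec:approx}

The individual terms of \eqref{eq:series} need not increase with $\lcal$. Their sum does, as we see by writing it in variational form.

\begin{lemma}\label{lem:sup}
For every $g\in\hcal$,
\begin{equation}\label{eq:variational}
  \Sigma_\lcal(g)=2\int_0^1\sup_{h,k\in\lcal}
  \Big\{2\sigma(g,h)+2s\,\sigma(h,k)-\|h\|^2-\|k\|^2\Big\}\,ds .
\end{equation}
Moreover, $\Sigma_\lcal(g)=\sup_\ncal\Sigma_\ncal(g)$, where $\ncal$ runs through the finite-dimensional real subspaces of $\lcal$.
\end{lemma}

\begin{proof}
Fix $0\le s<1$. By \eqref{eq:A}, the maximum over $k$ is attained at $k=sAh$. This leaves $2\tau(Ag,h)-\tau(h,Bh)$, where $B=1+s^2A^2\ge 1-s^2$ as an operator on $\lcal$. The maximum over $h$ is attained at $h=B^{-1}Ag$, and by the Neumann series it equals
\begin{equation}
  \tau(Ag,B^{-1}Ag)=\sum_{n=0}^\infty s^{2n}\|A^{n+1}g\|^2 .
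\end{equation}
Integrating over $s$ proves \eqref{eq:variational}.

The expression in braces does not depend on the subspace, so $\Sigma_\ncal(g)\le\Sigma_\lcal(g)$ for $\ncal\subset\lcal$. Conversely, let $\ncal$ be the real span of $Ag,\dots,A^mg$, with projector $E_\ncal$. Since $A_\ncal=E_\ncal A$, induction gives $A_\ncal^ng=A^ng$ for $n\le m$. So the series for $\ncal$ and for $\lcal$ have the same first $m$ terms. As $m$ is arbitrary, $\sup_\ncal\Sigma_\ncal(g)\ge\Sigma_\lcal(g)$.
\end{proof}

\subsection{CCR algebras and the entropy formula}\label{sec:ccr}

The CCR algebra $\A_\lcal$ is the universal $C^*$-algebra generated by unitaries $W(h)$, $h\in\lcal$, with
\begin{equation}
  W(h)W(k)=e^{-i\sigma(h,k)}W(h+k).
\end{equation}
Inclusions of subspaces induce inclusions of these algebras \cite{MSTV}. The quasifree state on $\A_\hcal$ is given by $\omega(W(h))=e^{-\|h\|^2/2}$, and its coherent excitations are $\omega_g=\omega(W(g)^*\,\cdot\,W(g))$, $g\in\hcal$. By the Weyl relations and \eqref{eq:A},
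\begin{equation}\label{eq:char}
  \omega_g(W(h))=\exp\big(2i\tau(Ag,h)-\tfrac12\|h\|^2\big)\qquad(h\in\lcal).
\end{equation}
In finite dimensions, the relative entropy can be computed mode by mode.

\begin{proposition}\label{prop:finite}
If $\dim\lcal<\infty$, then $\relent{\omega_g}{\omega}{\A_\lcal}=\Sigma_\lcal(g)$ for every $g\in\hcal$.
\end{proposition}

\begin{proof}
By the normal form of a real skew-symmetric matrix, $\lcal$ is a $\tau$-orthogonal sum of $A$-invariant subspaces $\lcal_j$ of two kinds: lines on which $A=0$, and planes on which $A$ is $d_j$ times a rotation by $\pi/2$, with $0<d_j\le1$. Put $d_j=0$ for the lines, and write $Ag=\sum_ju_j$ with $u_j\in\lcal_j$. Then
\begin{equation}
  \Sigma_\lcal(g)=\sum_j\phi(d_j)\|u_j\|^2\qquad(\infty\cdot0:=0).
\end{equation}
By \eqref{eq:A}, the $\lcal_j$ are also $\sigma$-orthogonal. Hence the tensor product of the representations of $\A_{\lcal_j}$ chosen below is a representation of $\A_\lcal$, and by \eqref{eq:char} both $\omega_g$ and $\omega$ are normal product states in it. By Lemma~\ref{lem:facts}(\ref{it:rep}),(\ref{it:add}), it suffices to show that the $j$-th factor contributes $\phi(d_j)\|u_j\|^2$. We drop the index $j$.

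On a line with unit vector $e$, represent $W(xe)$ as multiplication by $y\mapsto e^{ixy}$ on $L^2(\rbb)$. These operators generate $L^\infty(\rbb)$. By \eqref{eq:char}, the states $\omega_g$ and $\omega$ are the Gaussian measures with variance $1$ and means $\mu=2\tau(u,e)$ and $0$. Their relative entropy is $\mu^2/2=\phi(0)\|u\|^2$.

On a plane, choose an orthonormal basis $e,e'$ with $Ae=de'$, and assign to $h=xe+x'e'$ the coordinate $z=\sqrt d\,(x+ix')$. Then $\sigma(h_1,h_2)=\im(\bar z_1z_2)$ and $\|h\|^2=|z|^2/d$. So we can represent $W(h)$ irreducibly by the displacement operator $V(z)=\exp(za^*-\bar za)$ of one oscillator. The state $\omega$ has the thermal density matrix
\begin{equation}
  \rho=(1-q)\,q^{a^*a},\qquad q=\frac{1-d}{1+d},
\end{equation}
because $\tr\rho V(z)=\exp\big(-\frac{1+q}{1-q}\frac{|z|^2}{2}\big)=e^{-\|h\|^2/2}$. Write $u=Av$ with $v$ in the plane. By \eqref{eq:char}, $\omega_g=\omega_v$ on this factor. Its density matrix is therefore $\rho_\alpha=V(\alpha)\rho V(\alpha)^*$, where $\alpha$ is the coordinate of $v$, and $|\alpha|^2=d\|v\|^2=\|u\|^2/d$.

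If $d<1$, then $\rho_\alpha$ and $\rho$ have the same finite von Neumann entropy. Using $V(\alpha)^*aV(\alpha)=a+\alpha$ and $\tr\rho a=0$, we find the relative entropy
\begin{equation}
  \tr\rho\log\rho-\tr\rho_\alpha\log\rho
  =\log\frac1q\;\tr\big((\rho_\alpha-\rho)\,a^*a\big)
  =|\alpha|^2\log\frac1q=\phi(d)\|u\|^2 .
\end{equation}
If $d=1$, then $\rho$ and $\rho_\alpha$ are rank-one projectors, which coincide only for $u=0$. The relative entropy is then $0$ for $u=0$ and $\infty$ otherwise, which is again $\phi(d)\|u\|^2$.
\end{proof}

The general formula follows by taking suprema.

\begin{theorem}\label{thm:main}
For every closed real subspace $\lcal\subset\hcal$ and all $f,g\in\hcal$,
\begin{equation}
  \relent{\omega_g}{\omega_f}{\A_\lcal}=S_\lcal(g-f).
\end{equation}
In particular, the relative entropy is finite exactly when $g-f\in\dom S_\lcal$.
\end{theorem}

\begin{proof}
Conjugation by $W(f)$ multiplies each $W(h)$ by a phase, so it is an automorphism of $\A_\lcal$. Composition with it takes $(\omega_g,\omega_f)$ to $(\omega_{g-f},\omega)$. Hence we may assume $f=0$.

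The algebras $\A_\ncal$, for finite-dimensional $\ncal\subset\lcal$, form an increasing net. Their union contains all generators of $\A_\lcal$ and is therefore norm dense. Applying in turn Lemma~\ref{lem:facts}(\ref{it:mart}), Proposition~\ref{prop:finite}, Lemma~\ref{lem:sup} and Lemma~\ref{lem:series}, we obtain
\[
  \relent{\omega_g}{\omega}{\A_\lcal}
  =\sup_\ncal\relent{\omega_g}{\omega}{\A_\ncal}
  =\sup_\ncal\Sigma_\ncal(g)
  =\Sigma_\lcal(g)
  =S_\lcal(g).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The series can be evaluated without knowing $J$ or $\Delta$. We illustrate this with two cases from \cite[Sec.~5]{BCD}.

\begin{example}[Oscillators]
Let $\lcal=\kcal=\cbb^m$ with $\sigma(g,h)=\im(g,h)$ and $\tau(g,h)=\re(g,Mh)$, where $(\cdot,\cdot)$ is the standard scalar product and $M\ge1$. By \eqref{eq:A}, $A$ acts on $\kcal$ as $iM^{-1}$, with $i$ the imaginary unit of $\cbb^m$. For $g\in\kcal$ we get $\|A^{n+1}g\|^2=(g,M^{-2n-1}g)$, and so
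\begin{equation}
  S_\lcal(g)=2\,(g,\arcoth(M)\,g),\qquad \arcoth(1):=\infty .
\end{equation}
\end{example}

\begin{example}[Commutative algebras]
If $\sigma$ vanishes on $\lcal$, then $A^2=0$ and only the first term of the series remains. For $\lcal=L^2_\rbb(Y,\mu)\subset L^2_\cbb(X,\mu)$ with measurable $Y\subset X$, this gives
\begin{equation}
  S_\lcal(g)=2\|Eig\|^2=2\int_Y(\im g)^2\,d\mu .
\end{equation}
\end{example}

\section{Conclusions}\label{sec:conclusions}

We have derived the entropy formula of \cite{BCD} from the single-mode case and martingale convergence. The algebra $\A_\lcal$ is never split into abelian, factorial and nonseparating parts, and vectors of infinite entropy need no limiting argument of their own. Modular theory appears only in Lemma~\ref{lem:series}, where the result is translated into the language of $J$ and $\Delta$.

The proof also removes the separability assumption, which was expected to be inessential in \cite[Sec.~2.2]{BCD}. The estimates in \cite[Sec.~3]{BCD} on derivatives of the entropy along families of subspaces build on this formula, and we have not revisited them. Since \eqref{eq:variational} depends on $\lcal$ only through the range of the supremum, it may be of use for such questions when the modular operator is unknown.

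\appendix

\section{General properties of the relative entropy}

For normal states on a von Neumann algebra $\mcal$, we denote Araki's relative entropy \cite{Ara} by $\relent{\psi}{\varphi}{\mcal}$. On a commutative algebra it is the Kullback--Leibler divergence. On the algebra of all bounded operators on a Hilbert space it is $\tr\rho_\psi(\log\rho_\psi-\log\rho_\varphi)$, read as $\infty$ unless the support of the density matrix $\rho_\psi$ lies in that of $\rho_\varphi$. For states on a $C^*$-algebra $\A$, it is defined through their normal extensions to $\A^{**}$, and it is invariant under automorphisms of $\A$. We use the following standard facts from \cite[Ch.~5]{OP}; none of them assumes faithful states or finite entropy.

\begin{lemma}\label{lem:facts}
Let $\psi,\varphi$ be states on a unital $C^*$-algebra $\A$.
\begin{enumerate}[(a)]
\item\label{it:rep} If $\pi$ is a representation of $\A$, and $\psi=\tilde\psi\circ\pi$, $\varphi=\tilde\varphi\circ\pi$ with normal states $\tilde\psi,\tilde\varphi$ on $\pi(\A)''$, then $\relent{\psi}{\varphi}{\A}=\relent{\tilde\psi}{\tilde\varphi}{\pi(\A)''}$.
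\item\label{it:add} For normal states $\psi_j,\varphi_j$ on von Neumann algebras $\mcal_j$,
\[
  \relent{\psi_1\otimes\psi_2}{\varphi_1\otimes\varphi_2}{\mcal_1\bar\otimes\mcal_2}
  =\relent{\psi_1}{\varphi_1}{\mcal_1}+\relent{\psi_2}{\varphi_2}{\mcal_2}.
\]
\item\label{it:mart} If $(\A_\iota)$ is an increasing net of unital $C^*$-subalgebras of $\A$ with dense union, then $\relent{\psi}{\varphi}{\A}=\sup_\iota\relent{\psi}{\varphi}{\A_\iota}$.
\end{enumerate}
\end{lemma}

Part (\ref{it:rep}) holds because $\pi(\A)''$ is isomorphic to a direct summand of $\A^{**}$ that supports both states. Part (\ref{it:add}) follows from \cite[Corollary~5.20]{OP}. For (\ref{it:mart}), apply monotonicity and martingale convergence \cite[Theorem~5.3, Corollary~5.12(iv)]{OP} to the weak closures of the $\A_\iota$ in $\A^{**}$, and use (\ref{it:rep}).

\end{document}
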